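# Interdependent Public Projects Without Separability

Claude

*Autonomous unpublished manuscript*

## Abstract

In the interdependent values model, each agent holds a private signal and every agent's value depends on all signals. When valuations are *submodular over signals* (SOS), a constant fraction of the optimal welfare can be obtained truthfully in excludable public projects and in combinatorial auctions. This guarantee assumes *separability*: an agent's own signal must not interact with those of others. Cohen, Feldman, Mohan and Talgam-Cohen asked whether the assumption is needed.

We answer this question in their model, where each signal is one number and mechanisms are universally truthful. (i) Separability is needed. With $n$ agents, no mechanism beats a ratio of $\Omega((\log\log n)^{1/9})$, for public projects or for auctions. (ii) Dropping it costs at most a logarithmic factor. Every SOS setting with exclusion and $m$ alternatives has an $O(\log\min\{n,m\})$-approximation, however many values the signals can take. Earlier guarantees were linear in $n$, in $m$, or in the number of signal values.

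## 1 Introduction

**Interdependent values.** A resident deciding what a new library is worth to her would benefit from knowing what her neighbors know. The interdependent values (IDV) model of Milgrom and Weber [11] describes such situations. Agent $i$ privately observes a signal $s_i$, and her value for each alternative is a known function of the whole signal profile. The VCG mechanism fails in this model, and without further assumptions truthfulness can cost almost all of the welfare [3].

**SOS and separability.** Eden, Feldman, Fiat, Goldner and Karlin [4] proposed the SOS condition, under which a signal has less effect when the other signals are higher. It yields a 4-approximation in single-parameter downward-closed settings. For combinatorial auctions they obtain the same factor if each value is also *separable*, meaning that it is a function of the agent's own signal plus a function of the other signals. Cohen et al. [2] extended this result to excludable public projects, and showed that exclusion is essential.

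Separability fails whenever two agents may hold the same piece of information. The known mechanism then breaks down.

**Example 1.1.** Agent 1 values a bridge at $\max\{s_1,s_2\}$ and a library at $(1+s_1)/3$. Agent 2 values both at zero. These valuations are SOS. When both agents are eligible, the mechanism of [2, 4] evaluates agent 1 as if $s_2=0$, so it switches from the library to the bridge at $s_1=1/2$. If in fact $s_2=1$, raising $s_1$ increases only her value for the library. No payments make the switch truthful.

**Overview of our contribution.** Cohen et al. [2] ask whether a constant approximation is possible without separability, and note that this is unknown for auctions too. The best known guarantee was $\kappa+3$, for signals that take $\kappa$ values [4]. For real-valued signals there were only the trivial ratios $n$ and $m$, obtained by choosing a dictator or an alternative at random. The best lower bound was 3 [6]. We rule out a constant and improve the trivial ratios exponentially.

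### 1.1 Separability Is Necessary

**Theorem** (see Theorem 3.1). *There are excludable public projects instances, and combinatorial auctions, with single-dimensional signals and SOS valuations on which every universally truthful mechanism has ratio $\Omega((\log\log n)^{1/9})$.*

In our instance, good welfare requires offering a typical agent a menu with many options. We add rare signals, called *probes*, at which her choice from any such menu reacts to slight changes in the other signals. A probing agent can also change her effect on others without changing her own preferences. Now suppose two probing agents both have large menus. The first can change which project the second chooses, while her own choice stays put. But the two must share one project. Hence large menus are rare.

### 1.2 A Logarithmic Approximation

**Theorem** (see Theorem 4.1). *Every setting with exclusion, single-dimensional signals and SOS valuations admits a universally truthful $O(\log\min\{n,m\})$-approximation.*

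The bound $O(\log n)$ applies to combinatorial auctions with any number of items and arbitrary complementarities among them.

Our main tool is an ascending clock on signals. Given a prior, each round raises every agent's clock to the conditional median of her signal. We stop at a random round, sample a fictitious profile consistent with the history, and implement its optimal alternative for the agents who remain. The minimax theorem then removes the prior.

**Open problems.** *First*, our bounds do not match: the optimal ratio lies between $\Omega((\log\log n)^{1/9})$ and $O(\log n)$. *Second*, the lower bound concerns universal truthfulness, the default notion in [2, 4]. It leaves open a constant ratio under truthfulness in expectation. *Third*, as in [2], we set computation aside, and we do not give a polynomial-time version of the clock.

### 1.3 Additional Related Work

**Approximation with interdependence.** For a single item with SOS valuations, the factor 4 was improved in [10], and in [13] for binary signals. Feldman [6] proved that the optimal universally truthful factor is 3. Privately known valuation functions are treated in [5]. For combinatorial auctions, [4] also obtains $O(\log\kappa)$ under the more restrictive strong-SOS condition. From [4] we take the split of welfare into an own-signal part and an other-signals part, and the sampling mechanism for the latter.

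**Clocks.** Gkatzelis et al. [8] designed clock auctions over signals for a single item, with ratios that grow with $\kappa$. Bayesian and randomized clocks for private values are studied in [7].

**Impossibility of ex-post implementation.** Jehiel et al. [9] showed that, with multi-dimensional signals and generic valuations, only constant deterministic rules are implementable. Their argument examines how the boundary between two alternatives moves with the signals, and our probes use a related idea. Their theorem does not cover single-dimensional signals, nor agents who receive nothing [1].

## 2 Preliminaries

**Settings with exclusion.** There are $n\ge2$ agents and a set $\mathcal A$ of $m$ alternatives. Agent $i$ has a private signal $s_i\in[0,1]$ and a public valuation $v_i(a;\mathbf s)\ge0$ that is non-decreasing in every signal. An outcome is an alternative together with a set of *served* agents. Agents who are not served have value zero. The benchmark is $\mathrm{OPT}(\mathbf s)=\max_a\sum_i v_i(a;\mathbf s)$.

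In excludable public projects, an alternative is a set of at most $k$ projects. In a combinatorial auction, it is an allocation of the items, and an agent who is not served gets the empty bundle.

**SOS valuations.** A valuation is SOS if, for every $a$, every $j$ and all $s_j\le s_j'$, the increment
$$v_i(a;s_j',\mathbf s_{-j})-v_i(a;s_j,\mathbf s_{-j})$$
is non-increasing in $\mathbf s_{-j}$. Let $\mathbf s^X$ denote $\mathbf s$ with all signals outside $X$ set to zero. Raising one signal at a time shows that, for disjoint $X$ and $Y$,
$$v_i(a;\mathbf s^{X\cup Y})\le v_i(a;\mathbf s^X)+v_i(a;\mathbf s^Y).\tag{1}$$

**Truthfulness.** Utilities are quasi-linear. A deterministic mechanism is *truthful* if, whenever the others report their true signals, a true report maximizes an agent's utility and makes it non-negative. A *universally truthful* mechanism draws such a mechanism independently of the reports. It has ratio $\rho$ if its expected welfare is at least $\mathrm{OPT}(\mathbf s)/\rho$ at every profile.

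## 3 No Constant Approximation Without Separability

**Theorem 3.1.** *For all sufficiently large $n$, there is an excludable public projects instance with $n$ agents, $k=1$ and SOS valuations on which every universally truthful mechanism has ratio $\Omega((\log\log n)^{1/9})$. The same holds for combinatorial auctions with values monotone in the bundle.*

Section 3.1 gives the instance, Section 3.2 shows that large menus are rare, and Section 3.3 bounds the welfare.

### 3.1 The Instance

Fix an integer $L\ge2$. We aim for a ratio of $\Omega(L)$. Set
$$q=L^2,\quad D=2Lq^3,\quad \eta=\frac1{LD},\quad G=4LD,\quad K=q^{G+1},\quad R=LK.$$
Let $c_t=(G+1)^{t-1}$ for $t\in[R]$, and let $N=q^2D(G+1)^R$. Take any $n\ge n_L:=11LNc_R$. Since $G=8L^8$,
$$\log\log n_L=O(L^8\log L).\tag{2}$$

**Projects.** A project is a vector $a\in[R]^n$ with $\sum_i c_{a_i}\le2nR$. We call $a_i$ the *grade* of agent $i$. Let $m$ be the number of projects, and give them distinct labels $\delta(a)\in(0,1)$.

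**Signals.** Each agent has a finite ordered set of signals. The *ordinary* signals $1,\dots,R$ come first. They are followed, in lexicographic order, by the *probes*
$$(r,b,\beta,g,x),\qquad r,b\in[q],\quad\beta\in[D],\quad g\in\{0,\dots,G\}^R,\quad x\in[qm].$$
We embed this set in $[0,1]$ by assigning consecutive intervals to its elements, and consider one representative from each interval.

For a probe $s_i$, let $J(s_i)\in[N]$ be the lexicographic rank of $(r,b,\beta,g)$, and let $h(s_i)=(r-1)q+b$. For an ordinary signal, let $J=h=0$. Both functions are non-decreasing. The other agents affect agent $i$ only through
$$H_i=\min\Big\{Lq^2,\ \sum_{j\ne i}h(s_j)\Big\}.$$

**Valuations.** If $s_i$ is ordinary, then
$$v_i(a;\mathbf s)=c_{a_i}\big(\mathbf 1[a_i\le s_i]+2\eta qH_i\big).\tag{3}$$
If $s_i$ is a probe, then
$$v_i(a;\mathbf s)=6c_RJ(s_i)+\eta c_{a_i}(g_{a_i}-y)+\frac{\eta\,\delta(a)\,x}{qm},\qquad y=\beta+D-2(q-r)H_i.\tag{4}$$
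Because $2qH_i\le D$, we have $2\eta qH_i\le1/L$ and $y\in[2D]$. In both cases,
$$-c_R\le v_i(a;\mathbf s)-6c_RJ(s_i)\le5c_R.\tag{5}$$

**Lemma 3.2.** *These valuations are non-negative, non-decreasing and SOS.*

*Proof.* Non-negativity follows from (3) and (5). If raising $s_i$ increases $J$, then (5) shows that the value does not fall. Otherwise only an ordinary signal or the coordinate $x$ increases, and again the value does not fall.

For a suitable function $F$ we can write
$$v_i(a;\mathbf s)=F(a;s_i)+2\eta c_{a_i}\sigma(s_i)H_i,$$
where $\sigma=q$ on ordinary signals and $\sigma=q-r$ on probes. The function $\sigma$ is non-negative and non-increasing. The quantity $H_i$ is a concave non-decreasing function of $\sum_{j\ne i}h(s_j)$. Hence $v_i$ is non-decreasing in $\mathbf s_{-i}$, and its increments in $s_i$ are non-increasing in $\mathbf s_{-i}$. An increment in $s_j$, for $j\ne i$, is a constant times $\sigma(s_i)$ times an increment of $H_i$. Both factors are non-negative and non-increasing in $\mathbf s_{-j}$. ∎

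**Reducing to one setting.** To cover auctions as well, we give the mechanism extra outcomes. It may serve a single agent $i$ *solo*, at value $6c_RJ(s_i)+5c_R$, and give everyone else zero. The benchmark still ranges over projects only. A lower bound for this larger setting clearly applies to public projects.

For auctions, create an item for each pair $\{(i,a),(j,a')\}$ with $i\ne j$ and $a\ne a'$. Let $P_{i,a}$ be the set of items involving $(i,a)$. Agent $i$'s value for a bundle is:

- zero, if it contains none of the sets $P_{i,a}$;
- $v_i(a;\mathbf s)$, if it contains $P_{i,a}$ for exactly one $a$;
- her solo value, if it contains at least two of these sets.

These values are SOS, and by (5) they are monotone in the bundle. For $i\ne j$, the sets $P_{i,a}$ and $P_{j,a'}$ are disjoint exactly when $a=a'$. So every project can be realized, and every allocation is equivalent to a solo outcome or to a project with a served set. An auction mechanism therefore induces a mechanism for the larger setting.

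Eden et al. [4] ask that values increase strictly in the own signal. To meet this, add $\varepsilon s_i$ to the value of every nonempty bundle. For small $\varepsilon$ the argument below is unaffected.

**The prior.** A *random probe* has independent coordinates. The coordinates $r,b,\beta,x$ are uniform, and $\Pr[g_t\ge z]=q^{-z}$ for $z=0,\dots,G$. A *random ordinary signal* satisfies $\Pr[s_i\ge t]=1/c_t$. Under the distribution $\mathcal D_\ell$, a uniformly chosen set of $\ell$ agents receives random probes and the rest receive random ordinary signals, all independently. We measure welfare under $\mathcal D_{L-1}$.

### 3.2 Large Menus Are Rare

Fix a deterministic truthful mechanism, an agent $i$ and the signals $\mathbf s_{-i}$. Each report gives her an *option*: nothing, solo service, or service with a particular project. Her *menu* is the set of options she can obtain.

By truthfulness, all reports that yield the same option carry the same price, and her true signal selects a utility-maximizing option. Shift the prices in each menu so that the lowest is zero.

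A grade is *used* in the menu if some ordinary signal obtains a project that gives her this grade. The menu is *rich* if at least $K$ grades are used. Since the option of price zero has non-negative utility, (3) gives:
$$\text{a project $a$ obtained at an ordinary signal has price at most }2c_{a_i}.\tag{6}$$

Call the options other than nothing *active*. A probe is *tied* if two active options attain the highest utility among active options.

**Lemma 3.3.**

1. *If the menu is rich, every probe obtains an active option.*
2. *In any menu, the ranking of active options depends on the probe only through $(y,g,x)$.*
3. *In any menu, a random probe is tied with probability at most $1/q$.*

*Proof.* By (5) and (6), a rich menu offers every probe utility at least $3c_R$, whereas nothing yields at most zero. This proves the first claim. The second holds because the term $6c_RJ(s_i)$ is common to all active options. For the third, fix every coordinate but $x$. The utilities of the at most $m+1$ active options are affine in $x$ with distinct slopes. Their upper envelope has at most $m$ breakpoints, and $x$ takes $qm$ values. ∎

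The next lemma says that the choice from a rich menu is sensitive to $H_i$. This holds even though the mechanism may change all prices when $H_i$ changes.

**Lemma 3.4.** *Consider two profiles of the other agents that give different values $H\ne H'$ of $H_i$. Suppose the second gives agent $i$ a rich menu. If $s_i$ is a random probe, the probability that she is served the same project at both profiles is at most $5/q$.*

*Proof.* Let $y$ and $y'$ be the values in (4) at the two profiles, so that
$$y'=y+2(q-r)(H-H').\tag{7}$$
For each grade $t$ that occurs in the second menu, let $p_t$ be the lowest price of a project of that grade, and put
$$z_t=g_t-\lceil p_t/(\eta c_t)\rceil.$$
Let $\tau(\theta)$ be the largest such grade with $z_t\ge\theta$, if one exists. It is non-increasing in $\theta$.

We discard three events, each of probability at most $1/q$.

- *No grade used in the second menu has $g_t=G$.* This has probability at most $(1-q^{-G})^K\le e^{-q}$. Outside this event, (6) gives a grade with $z_t\ge G-2/\eta\ge4D$. So $\tau(\theta)$ is defined for all $\theta\le4D$.
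- *Both $\tau(y'+1)$ and $\tau(y'+2)$ are defined, and they are equal.* Condition on $y'$ and on $\tau(y'+1)=t$. The only resulting constraint on $g_t$ is that it reaches a certain positive integer. It exceeds that integer with conditional probability at most $1/q$.
- *The probe is tied in the first menu.* This is bounded by Lemma 3.3.

Call a probe *good* if none of these events occurs. We claim that if a good probe obtains a project $a$ from the second menu, then
$$\tau(y'+1)\le a_i\le\tau(y').\tag{8}$$
To see this, let $t^*=\tau(y'+1)$ and ignore the common term $6c_RJ(s_i)$. The cheapest project of grade $t^*$ has utility at least $\eta c_{t^*}(z_{t^*}-y')\ge\eta c_{t^*}$. A project of grade $t>\tau(y')$ has utility less than
$$\eta c_t(z_t-y'+1)+\eta\le\eta\le\eta c_{t^*}.$$
A project of grade $t<t^*$ has utility at most $\eta c_t(G-1)+\eta<\eta c_{t^*}$. Neither can be chosen, which proves (8).

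Now fix $b,g,x$ and a value $y\in[2D]$. Suppose two good probes with these data each obtain the same project from both menus. They have different $r$, since $y$ and $r$ determine $\beta$. By Lemma 3.3 and the absence of ties, they obtain one and the same project $a$ from the first menu, and hence also from the second. By (7), their values of $y'$ can be labeled so that $y_1'+2\le y_2'$. Then (8) gives
$$a_i\ge\tau(y_1'+1)>\tau(y_1'+2)\ge\tau(y_2')\ge a_i,$$
a contradiction.

So for each $b,g,x$, at most $2D$ of the $qD$ pairs $(r,\beta)$ give a good probe that obtains the same project twice. This contributes probability at most $2/q$, and the discarded events contribute at most $3/q$. ∎

Let $\alpha_i$ be the probability that agent $i$'s menu is rich under $\mathcal D_{L-1}$, given that $s_i$ is ordinary.

**Lemma 3.5.** $\sum_i\alpha_i\le3n/L$.

*Proof.* Draw $\mathbf s$ from $\mathcal D_L$, which has one more probe than the prior. Let $Z$ be the number of probing agents with rich menus. Given that $s_i$ is a probe, $\mathbf s_{-i}$ has exactly the distribution that defines $\alpha_i$. Therefore $\mathbb E Z=(L/n)\sum_i\alpha_i$.

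Condition on the set of probing agents, and take two of them, $i$ and $j$. We show that both menus are rich with probability at most $6/q$. Call $j$ *settled* if her menu is rich and her probe is not tied. By Lemma 3.3, it suffices to show
$$\Pr[i\text{ has a rich menu and }j\text{ is settled}]\le5/q.\tag{9}$$

Fix everything except $s_i$ and the coordinate $b$ of $s_j$. Whether $i$ has a rich menu depends only on $b$. Whether $j$ is settled depends only on $s_i$, because $b$ affects neither her menu nor her $(y,g,x)$. Moreover, if she is settled, she obtains the same active option for every $b$.

If at most one value of $b$ makes $i$'s menu rich, the probability in (9) is at most $1/q$. Otherwise, choose two such values. They give different values of $H_i$, since $L-1$ probes cannot reach the cap $Lq^2$.

Suppose $s_i$ makes $j$ settled. At both chosen values of $b$, agents $i$ and $j$ both obtain active options, so the outcome is a project that serves both. Since $j$'s option does not change, $i$ is served the same project both times. By Lemma 3.4, such signals $s_i$ have probability at most $5/q$. This proves (9).

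It follows that $\mathbb E[Z(Z-1)]\le6L^2/q=6$. By convexity, $\mathbb EZ\le3$. ∎

### 3.3 Bounding the Welfare

*Proof of Theorem 3.1.* We first bound the expected welfare of any deterministic truthful mechanism under $\mathcal D_{L-1}$. There are three contributions.

- Every value is at most $11Nc_R$. So a solo outcome, or else the $L-1$ probing agents together, contribute at most $11LNc_R\le n$.
- The terms involving $H_i$ in (3) contribute at most $\frac1L\sum_ic_{a_i}\le2nK$.
- Given $\mathbf s_{-i}$, the indicator term of an ordinary agent has expectation at most $\sum_{t\text{ used}}c_t\Pr[s_i\ge t]$. This equals the number of used grades, which is at most $R$, and is below $K$ unless the menu is rich. By Lemma 3.5, these terms contribute at most $nK+3nR/L=4nK$.

The expected welfare is thus at most $7nK$.

Next we bound the optimum. Let $S$ be the sum of $c_{s_i}$ over the ordinary agents. Each summand has mean $1+(R-1)\frac{G}{G+1}\in[R/2,R]$ and is at most $c_R$. Hence $nR/4\le\mathbb ES\le nR$ and $\operatorname{Var}S\le nRc_R$. As $n\ge128c_R$, Chebyshev's inequality places $S$ in $[nR/8,\,9nR/8]$ with probability at least $1/2$.

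In that event, give each ordinary agent grade $s_i$ and each probing agent grade 1. This is a valid project, and its welfare is at least $S$. So $\mathbb E[\mathrm{OPT}]\ge nR/16$.

Averaging over its deterministic components, every universally truthful mechanism has ratio at least $(nR/16)/(7nK)=L/112$. Finally, choose the largest $L$ with $n_L\le n$. By (2), $L=\Omega((\log\log n)^{1/9})$. ∎

## 4 A Logarithmic Approximation for All SOS Valuations

**Theorem 4.1.** *Every setting with exclusion and SOS valuations has a universally truthful mechanism with ratio at most*
$$\min\{\,8\lceil\log_2n\rceil+9,\ \ 6\ln m+8\,\}.$$

The proof uses SOS only through (1). Let $u_i(a;s_i)=v_i(a;\mathbf s^{\{i\}})$, which is at most $v_i(a;\mathbf s)$. At a given profile, define
$$\mathrm{Own}=\max_a\sum_iu_i(a;s_i),\qquad \mathrm{Other}=\max_a\sum_iv_i(a;\mathbf s^{[n]\setminus\{i\}}),\qquad \mathrm{Top}=\max_{i,a}u_i(a;s_i).$$
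By (1),
$$\mathrm{OPT}\le\mathrm{Own}+\mathrm{Other}.\tag{10}$$

### 4.1 Three Simple Mechanisms

Throughout this section, $A$ is a uniformly random set of agents and $B$ is its complement. The first mechanism below is from [4].

**Lemma 4.2.** *There are universally truthful mechanisms whose expected welfares $W_1,W_2,W_3$ satisfy, at every profile,*
$$4W_1\ge\mathrm{Other},\qquad W_2\ge\mathrm{Top},\qquad4W_3\ge\mathrm{Own}-6\ln m\cdot\mathrm{Top}.$$

*Proof.* The first mechanism chooses $a$ to maximize $\sum_{i\in B}v_i(a;\mathbf s^A)$ and serves $B$ for free. No report affects its sender's utility, so it is truthful. Given $i\in B$, the sets $A$ and $B\setminus\{i\}$ have the same distribution. By (1), for every fixed $a$, the conditional expectation of $v_i(a;\mathbf s^A)$ is at least $\frac12v_i(a;\mathbf s^{[n]\setminus\{i\}})$. Since $\Pr[i\in B]=1/2$, the first bound follows.

The second mechanism serves only the agent who maximizes $\max_au_i(a;s_i)$, with ties broken by index. She receives her favorite alternative at the reported profile. She pays the infimum of $\max_av_i(a;t,\mathbf s_{-i})$ over her winning reports $t$. A winning report still wins when raised. So her favorite alternative is worth at least the price at winning signals, and at most the price at losing signals. The mechanism is therefore truthful, and its welfare is at least $\mathrm{Top}$.

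The third mechanism chooses $\hat a$ to maximize $U_A(a)=\sum_{i\in A}u_i(a;s_i)$ and serves $B$ for free. It is truthful for the same reason as the first. Assume $\mathrm{Top}>0$, since otherwise the bound is trivial, and let $\lambda=1/(3\,\mathrm{Top})$. For $z\in[0,1/3]$ we have $e^z+e^{-2z}\le2$. Hence $\mathbb E\,e^{\lambda(U_A(a)-2U_B(a))}\le1$ for each $a$. Summing over $a$ and applying Jensen's inequality gives
$$\mathbb E\max_a\big(U_A(a)-2U_B(a)\big)\le3\ln m\cdot\mathrm{Top}.$$
Since $\mathbb EU_A(\hat a)\ge\mathrm{Own}/2$ and $W_3\ge\mathbb EU_B(\hat a)$, the third bound follows. ∎

### 4.2 The Median Clock

A bound independent of $m$ requires the served agents to influence the alternative. We let them do so only by passing thresholds.

**Definition 4.3.** A deterministic outcome rule is *locked* if a served agent who raises her signal remains served, with the same alternative.

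Every locked rule has truthful payments, by the usual threshold argument [12]. Indeed, given $\mathbf s_{-i}$, the signals at which $i$ is served form an upward-closed set, and all of them yield one alternative $a$. Charge her the infimum of $v_i(a;t,\mathbf s_{-i})$ over this set when she is served, and zero otherwise. Her value for $a$ is at least the price on this set and at most the price outside it.

Let $\ell=\lceil\log_2n\rceil$. For $M>0$, let $w_i(a;s_i)$ be $\min\{u_i(a;s_i),M\}$ rounded down to a multiple of $M/n$.

**Lemma 4.4.** *Fix $B\subseteq[n]$ and $M>0$. There is a distribution over locked rules, which read and serve only agents in $B$, such that at every profile*
$$\mathbb E\Big[\sum_{i\text{ served}}w_i(a;s_i)\Big]\ \ge\ \frac1{2\ell}\Big(\max_{a'}\sum_{i\in B}w_i(a';s_i)-M\Big).\tag{11}$$

*Proof.* The vector $(w_i(a;s_i))_{a\in\mathcal A}$ takes finitely many values and is non-decreasing in $s_i$. Number these values in increasing order, and call the number the *rank* of $s_i$. There are finitely many rank profiles, and finitely many locked rules on them.

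Consider the zero-sum game in which one player picks such a rule and the other picks a rank profile. The payoff is the left side of (11) minus the right side. By the minimax theorem, it suffices to satisfy (11) in expectation over each prior on rank profiles, using a lottery over locked rules that may depend on the prior.

Fix a prior. Let $z_i$ be agent $i$'s rank plus an independent uniform $\xi_i\in[0,1)$ drawn by the mechanism. We write $w_i(a;z_i)$ for the value at that rank, and $a^*(\mathbf z)$ for an alternative maximizing $\sum_{i\in B}w_i(a;z_i)$.

Consider a process with $\ell$ rounds, in which all agents of $B$ are initially present. The *history* $\mathcal F_j$ records who has left, and in which round, during the first $j$ rounds. In round $j$, each present agent $i$ faces a threshold $\theta_i$, equal to a median of $z_i$ conditional on $\mathcal F_{j-1}$. She leaves if $z_i<\theta_i$. Conditional on any history of positive probability, $z_i$ has no atoms, so she leaves with probability exactly $1/2$.

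The rule is as follows.

1. Choose $j\in[\ell]$ uniformly, and run the first $j-1$ rounds.
2. Draw a fresh $\mathbf z'$ from the distribution of $\mathbf z$ conditional on $\mathcal F_{j-1}$.
3. Implement $a^*(\mathbf z')$ and serve the agents who are still present.

If a history of probability zero is reached, stop and serve nobody.

All random choices can be made in advance: $j$, the $\xi_i$, and one draw of $\mathbf z'$ for each history. The resulting deterministic rule is locked. A served agent has passed every threshold she faced, so raising her rank leaves the history unchanged.

Now fix $j$, condition on $\mathcal F_{j-1}$, and consider a present agent $i$. The profiles $\mathbf z$ and $\mathbf z'$ are independent and identically distributed. If $z_i'<\theta_i\le z_i$, her true rank is at least her sampled rank. Therefore
$$\begin{aligned}
\mathbb E\big[w_i(a^*(\mathbf z');z_i)\big]
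&\ge\mathbb E\big[w_i(a^*(\mathbf z');z_i')\,\mathbf 1[z_i'<\theta_i]\big]\cdot\Pr[z_i\ge\theta_i]\\
&=\tfrac12\,\mathbb E\big[w_i(a^*(\mathbf z);z_i)\,\mathbf 1[i\text{ leaves in round }j]\big].
\end{aligned}$$
Average over histories and over $j$, and sum over agents. The expected welfare is at least
$$\frac1{2\ell}\sum_{i\in B}\mathbb E\big[w_i(a^*(\mathbf z);z_i)\,\mathbf 1[i\text{ leaves within }\ell\text{ rounds}]\big].$$
Each agent survives all $\ell$ rounds with probability $2^{-\ell}\le1/n$, and her value is at most $M$. Removing the indicators thus adds at most $M$ to the sum. This proves (11) in expectation over the prior. ∎

**Definition 4.5 (Sampled-Clock).** Draw $A$ and a uniform seed in $[0,1]$. Set $M=\max_{i\in A,\,a}u_i(a;s_i)$. If $A$ is empty or $M=0$, serve nobody. Otherwise, use the seed to select a rule from the distribution of Lemma 4.4 for $(B,M)$, and run it with threshold payments.

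Agents in $A$ are never served. So for each $A$ and each seed the whole rule is locked, and Sampled-Clock is universally truthful.

*Proof of Theorem 4.1.* Let $W_4$ be the expected welfare of Sampled-Clock. We claim that
$$8\ell\,W_4\ge\mathrm{Own}-5\,\mathrm{Top}.\tag{12}$$
We may assume $\mathrm{Top}>0$. Fix an agent who attains $\mathrm{Top}$, and condition on the event that she is in $A$, which has probability $1/2$. Then $M=\mathrm{Top}$, so no value $u_i(a;s_i)$ is truncated.

For an alternative attaining $\mathrm{Own}$, the expected sum of $u_i$ over $B$ is at least $(\mathrm{Own}-\mathrm{Top})/2$. Rounding loses at most $\mathrm{Top}$ in total. Lemma 4.4 now gives
$$W_4\ge\frac12\cdot\frac1{2\ell}\Big(\frac{\mathrm{Own}-\mathrm{Top}}2-2\,\mathrm{Top}\Big),$$
which is (12).

Combining (10), (12) and Lemma 4.2,
$$\mathrm{OPT}\le4W_1+5W_2+8\ell\,W_4\qquad\text{and}\qquad\mathrm{OPT}\le4W_1+6\ln m\cdot W_2+4W_3.$$
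Take whichever inequality has the smaller sum of coefficients, and run its three mechanisms with probabilities proportional to those coefficients. ∎

### 4.3 The Logarithm Is Tight for Locked Rules

All four mechanisms above are lotteries over rules that are locked or serve a single agent. No such lottery improves on the order of our bound in $n$.

**Proposition 4.6.** *There is an instance with SOS valuations on which every lottery over locked rules and single-agent rules has ratio at least $\frac12\lfloor\log_2n\rfloor$.*

*Proof.* Let $R=\lfloor\log_2n\rfloor$. Take projects $a\in[R]^n$, signals in $[R]$, and values $v_i(a;\mathbf s)=2^{a_i-1}\mathbf 1[a_i\le s_i]$. Draw the signals independently with $\Pr[s_i\ge t]=2^{1-t}$. The project $a=\mathbf s$ shows that $\mathbb E[\mathrm{OPT}]\ge nR/2$.

Given $\mathbf s_{-i}$, a locked rule offers agent $i$ at most one project, whose expected value to her is 1. A single-agent rule has welfare at most $2^{R-1}\le n$. Either way, the expected welfare is at most $n$. ∎
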